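\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Modal Logics of Provability and Forcing\\ of Extensions of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{cl*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PF}{\mathbf{PF}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SF}{\mathbf{S4.2}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\PFL}{\mathrm{PFL}}
\newcommand{\Force}{\mathrm{Force}}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\CU}{\mathrm{L}}
\newcommand{\BP}{\Box_{\mathsf p}}
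\newcommand{\DP}{\Diamond_{\mathsf p}}
\newcommand{\BF}{\Box_{\mathsf f}}
\newcommand{\FB}{\blacksquare}
\newcommand{\FD}{\blacklozenge}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Hole}{\mathsf{Hole}}
\newcommand{\dial}{\mathsf{d}}
\newcommand{\accf}{\preccurlyeq}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi and Takase proved that the bimodal logic of provability and forcing of $\ZFC$ is their logic $\PF$, provided that $\ZFC$ is $\Sigma_1$-sound.
We determine this logic with no soundness hypothesis, for $\ZFC$ and for all of its recursively enumerable arithmetical extensions.
We then extend the result to theories with other modal logics of forcing.
For this we construct, from the consistency of $\ZFC$ alone, models whose valid principles of forcing are exactly the logic of two-step chains of clusters, and exactly the logic of three-step chains of clusters.
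This answers the question of Hamkins and L\"owe whether the modal logic of forcing of a model can differ from both $\SF$ and $\mathbf{S5}$.
\end{abstract}

\section{Introduction}

Provability and forcing each give an interpretation of modal logic in set theory.
By Solovay's theorem \cite{Sol76}, the logic of provability of a $\Sigma_1$-sound theory is $\GL$.
By the theorem of Hamkins and L\"owe \cite{HL08}, the $\ZFC$-provable principles of forcing form the logic $\SF$.
Kurahashi and Takase \cite{KT23} studied the two operators $\BP$ and $\BF$ together.
Their logic $\PF$ consists of $\GL$ for $\BP$, $\SF$ for $\BF$, and the axioms
\begin{equation}\label{inter}
\BP A\to\BF\BP A,\qquad \DP A\to\BF\DP A,\qquad \BP A\to\BP\BF A.
\end{equation}
Their main theorem says that $\PF$ is the modal logic of provability and forcing of $\ZFC$ if $\ZFC$ is arithmetically $\Sigma_1$-sound.

Two features of this theorem call for improvement: the soundness hypothesis and the restriction to $\ZFC$.
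For provability alone, both are well understood.
The provability logic of a theory depends only on its \emph{height}, the least $h\leq\omega$ such that the theory proves the $h$-fold iterated inconsistency statement (Visser \cite{Vis84}).
For forcing the situation is different.
The valid principles of forcing of a model of $\ZFC$ always lie between $\SF$ and $\mathbf{S5}$, and both extremes occur.
Hamkins and L\"owe asked whether any other value occurs \cite[Question 19]{HL08}, and whether a model can have an unpushed button without having two independent buttons.
The first question is recorded as open in \cite{HL13}, and some candidate logics were recently studied by Ha{\l}apacz \cite{Hal26}.
We know of no earlier answer to either question.

Let $\Lin_k$ be the logic of linear preorders with at most $k$ clusters.
Then
\[
\SF\subsetneq\mathbf{S4.3}\subsetneq\cdots\subsetneq\Lin_3\subsetneq\Lin_2\subsetneq\Lin_1=\mathbf{S5},
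\]
and $\Lin_2$ is also known as $\mathbf{S4F}$.
For a logic $\Lambda$, let $\ZFC_\Lambda$ be $\ZFC$ together with all forcing instances of the theorems of $\Lambda$.
Thus $\ZFC_{\SF}$ is $\ZFC$, and $\ZFC_{\mathbf{S5}}$ is $\ZFC$ with the maximality principle of \cite{Ham03}.
Let $\PF_h(\Lambda)$ be $\PF$ extended by $\Lambda$ for $\BF$ and, if $h$ is finite, by $\BP^h\bot$.

\begin{thm*}[Main Theorem]
Let $\Lambda$ be one of $\SF$, $\Lin_3$, $\Lin_2$ and $\mathbf{S5}$.
Let $\Sigma$ be any recursively enumerable set of arithmetical sentences, and let $h$ be the height of $\ZFC+\Sigma$.
Then $\ZFC_\Lambda+\Sigma$ is arithmetically conservative over $\ZFC+\Sigma$, and its modal logic of provability and forcing is exactly $\PF_h(\Lambda)$.
\end{thm*}

The theorem of Kurahashi and Takase is the case $\Lambda=\SF$, $\Sigma=\emptyset$, with $h=\omega$ guaranteed by $\Sigma_1$-soundness.
Infinite height is weaker than $\Sigma_1$-soundness, and it is necessary as well as sufficient for the completeness of $\PF$.
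The case $\Lambda=\SF$ comes from combining their embedding with the argument on heights known from provability logic.
Most of the work goes into the cases $\Lin_2$ and $\Lin_3$, which rest on the following answer to both questions of Hamkins and L\"owe.

\begin{thm*}
If $\ZFC$ is consistent, then for $k=2$ and for $k=3$ there is a model of $\ZFC$ whose valid principles of forcing are exactly the theorems of $\Lin_k$.
These models have an unpushed button but no two independent buttons.
\end{thm*}

For $k=2$, we push every button that can be pushed without collapsing $\omega_1^{\CU}$, and show that collapsing $\omega_1^{\CU}$ then pushes all the others.
The use of compactness here follows Hamkins \cite{Ham03}.
A maximality principle for $\omega_1$-preserving forcing was shown consistent by Gappo and Lietz \cite{GL25}, from large cardinals and by a different method.
For $k=3$, we start with a class product in the style of Reitz's model without a bedrock \cite{Rei07}, which was used for the modal logic of grounds in \cite{HL13}.
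We omit one coordinate of the generic, and use a Namba-type forcing to ensure that this coordinate can always be restored by c.c.c.\ forcing.
We do not obtain a classification of all modal logics of forcing; Section \ref{sec_prob} states what remains open.

Section \ref{sec_pre} fixes notation and recalls known facts.
Section \ref{sec_pf} defines the logics $\PF_h(\Lambda)$ and proves their soundness, and Section \ref{sec_ks} provides finite countermodels.
The models of set theory are constructed in Section \ref{sec_new}.
The Main Theorem is proved in Section \ref{sec_mt}.

\section{Preliminaries}\label{sec_pre}

\subsection{Set theory}

Our metatheory is $\ZFC$.
Models of set theory are countable and may be ill-founded.
Forcing means set forcing unless we say otherwise.
For a sentence $\varphi$ of set theory, $\FB\varphi$ is the sentence ``every poset forces $\varphi$'', and $\FD\varphi$ is $\neg\FB\neg\varphi$.
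These operators obey $\SF$ in $\ZFC$, and $\ZFC\vdash\varphi$ implies $\ZFC\vdash\FB\varphi$ \cite[Theorem 3]{HL08}.

A sentence $\varphi$ is \emph{persistent} if $\ZFC\vdash\varphi\to\FB\varphi$.
All sentences $\FB\varphi$ are persistent.
So are all \emph{arithmetical} sentences, that is, sentences of first-order arithmetic interpreted in $\omega$.
Arithmetical sentences are also absolute between $\mathrm V$ and $\CU$.
Another persistent sentence is
\[
\Cnt:\quad\text{``$\omega_1^{\CU}$ is countable''}.
\]

We use the intermediate model theorem in the following form (see \cite[Lemma 15.43]{Jec03}).
If $M'$ is a forcing extension of $M$ and $X\in M'$ is a subset of an element of $M$, then $M'$ is a forcing extension of $M[X]$.

For $j<m<\omega$, let $\dial^m_j$ be the sentence ``$2^{\omega_1}=\aleph_{\alpha+n}$, where $\alpha$ is zero or a limit, $n<\omega$, and $n\equiv j\pmod m$''.
These sentences form an $m$-switch in the sense of \cite{Yaa}.

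\begin{lem}\label{dial}
$\ZFC$ proves that exactly one of $\dial^m_0,\dots,\dial^m_{m-1}$ holds, and that each of them is forced by some countably closed poset.
\end{lem}
\begin{proof}
Take a strong limit cardinal $\mu$ of cofinality above $2^\omega$, and let $\kappa=\mu^{+n}$ with $n\geq1$ and $n\equiv j\pmod m$.
Then $\kappa^{2^\omega}=\kappa$.
The poset $\mathrm{Add}(\omega_1,\kappa)$ is countably closed and $(2^\omega)^+$-c.c., so it forces $2^{\omega_1}=\kappa$ and hence $\dial^m_j$.
\end{proof}

\subsection{Provability}

A recursively enumerable (r.e.) theory $T\supseteq\ZFC$ is always given with a $\Sigma_1$ definition of its axioms.
From it we obtain the usual provability predicate $\Prv_T$, and we write $\Con_T(\varphi)$ for $\neg\Prv_T(\neg\varphi)$.
Put $\Prv_T^0(\bot)=\bot$ and $\Prv_T^{n+1}(\bot)=\Prv_T(\Prv_T^n(\bot))$.
The \emph{height} $\hgt(T)$ is the least $n$ with $T\vdash\Prv_T^n(\bot)$, and is $\omega$ if there is none.
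A $\Sigma_1$-sound theory has height $\omega$.

The following part of Solovay's construction needs no assumption on $T$.

\begin{thm}[Solovay \cite{Sol76}; see {\cite[Chapter 9]{Boo93}}]\label{SS}
Let $(I,\prec)$ be a finite strict partial order with least element $0$.
There are arithmetical sentences $\lambda_i$ $(i\in I)$ such that the following are provable in Peano arithmetic, and hence are true and provable in $\ZFC$:
\begin{enumerate}
\item exactly one of the $\lambda_i$ holds;
\item $\lambda_i\to\Con_T(\lambda_j)$, for $i\prec j$;
\item $\lambda_i\to\Prv_T(\bigvee_{i\prec j}\lambda_j)$, for $i\neq0$.
\end{enumerate}
\end{thm}

\subsection{Modal logics of forcing}

A \emph{translation} $g$ assigns a sentence of set theory to each propositional variable.
It extends to formulas in the language of $\BF$ by commuting with the connectives and by $g(\BF A)=\FB g(A)$.
The \emph{modal logic of forcing} of a model $M$ is
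\[
\Force(M)=\{A\mid M\vDash g(A)\text{ for all translations }g\}.
\]

Let $D$ be a finite partial order with least element $0$, and let $m\geq1$.
The frame $D[m]$ has the points $(d,j)$ with $d\in D$ and $j<m$, and $(d,j)\accf(e,j')$ holds iff $d\leq e$.
Its \emph{root elements} are the points $(0,j)$.
We identify $k\geq1$ with the $k$-element chain, and define $\Lin_k$ as the set of formulas valid on $k[m]$ for all $m$.

\begin{lem}\label{chains}
Suppose that a formula $A$ with $n$ variables is true at a point of a Kripke model on a linear preorder with at most $k$ clusters.
Then $A$ is true at a root element of a model on $k[2^n]$.
\end{lem}
\begin{proof}
List the clusters from that of the given point upwards as $X_0,\dots,X_l$, and put $X_i=X_l$ for $l<i<k$.
Give the points of the $i$-th cluster of $k[2^n]$ exactly those truth assignments to the variables of $A$ that occur in $X_i$, with repetitions if necessary.
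Link each point of the $i$-th cluster to the points of $X_i$ with the same assignment.
This is a bisimulation.
\end{proof}

Hence $\Lin_k$ is a decidable normal logic, and it is valid on all linear preorders with at most $k$ clusters.

From now on, $\Lambda$ is $\SF$ or one of the logics $\Lin_k$.
Let $\mc D(\Lin_k)=\{k\}$, and let $\mc D(\SF)$ be the class of finite power set lattices $\mc P(n)$.

\begin{prop}\label{frames}
Every $\Lambda$-consistent formula is true at a root element of a model on $D[m]$, for some $D\in\mc D(\Lambda)$ and some $m$.
\end{prop}
\begin{proof}
For $\Lin_k$, use Lemma \ref{chains}.
The logic $\SF$ is complete for finite pre-Boolean algebras \cite[Theorem 11]{HL08}.
Their point-generated subframes are again pre-Boolean algebras, and duplicating points makes all clusters the same size.
\end{proof}

\section{The bimodal logics $\PF_h(\Lambda)$}\label{sec_pf}

\begin{defn}
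The axioms of $\PF(\Lambda)$ are all bimodal instances of the theorems of $\GL$ for $\BP$, of the theorems of $\Lambda$ for $\BF$, and of the schemes (\ref{inter}).
Its rules are modus ponens and necessitation for both operators.
We put $\PF_\omega(\Lambda)=\PF(\Lambda)$.
For finite $h$, the logic $\PF_h(\Lambda)$ has the further axiom $\BP^h\bot$.
\end{defn}

Thus $\PF_\omega(\SF)$ is $\PF$.
Given an r.e.\ theory $T\supseteq\ZFC$, extend a translation $g$ to a map $g_T$ on bimodal formulas by the further clause $g_T(\BP A)=\Prv_T(g_T(A))$.
The \emph{modal logic of provability and forcing of $T$} is
\[
\PFL(T)=\{A\mid T\vdash g_T(A)\text{ for all translations }g\}.
\]
We call $T$ \emph{closed under forcing} if, for every sentence $\varphi$, the implication $\Prv_T(\varphi)\to\Prv_T(\FB\varphi)$ is true and provable in $T$.

The theory $\ZFC_\Lambda$ is $\ZFC+\{g(A)\mid A\in\Lambda,\ g\text{ a translation}\}$, with the natural definition of its axioms.
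For $\Lambda=\SF$ the added sentences are already theorems, and we omit them.
An r.e.\ set $\Sigma$ of arithmetical sentences is given by a $\Sigma_1$ formula that provably defines only arithmetical sentences.
Each axiom $\alpha$ of $T=\ZFC_\Lambda+\Sigma$ satisfies $T\vdash\FB\alpha$, because $\Lambda$ is closed under necessitation and arithmetical sentences are persistent.
This argument is formalizable, so $T$ is closed under forcing.

\begin{prop}\label{sound}
If an r.e.\ theory $T\supseteq\ZFC_\Lambda$ is closed under forcing and has height $h$, then $\PF_h(\Lambda)\subseteq\PFL(T)$.
\end{prop}
\begin{proof}
The derivability conditions and L\"ob's theorem account for $\GL$ and for $\BP$-necessitation.
The instances of $\Lambda$ translate to theorems of $\ZFC_\Lambda$.
The first two schemes in (\ref{inter}) hold because $\Prv_T(\varphi)$ and $\Con_T(\varphi)$ are arithmetical.
The third scheme and $\BF$-necessitation express closure under forcing.
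For finite $h$, the axiom $\BP^h\bot$ holds by the definition of height.
\end{proof}

\section{Kripke semantics}\label{sec_ks}

A \emph{layered $\Lambda$-model} consists of a finite strict partial order $(I,\prec)$ and pairwise disjoint models $\mc M_i$ $(i\in I)$, each on a frame $D[m]$ with $D\in\mc D(\Lambda)$.
At a point of $\mc M_i$, the operator $\BF$ is evaluated within $\mc M_i$.
The formula $\BP B$ is true at such a point iff $B$ is true at all points of all $\mc M_j$ with $i\prec j$.
The underlying frames are nice $\PF$-frames in the sense of \cite{KT23}, where the case $\Lambda=\SF$ of the next theorem is proved.
The proof below treats all $\Lambda$ at once.

\begin{thm}\label{ffp}
If $\PF(\Lambda)\nvdash A$, then there is a layered $\Lambda$-model whose index set has a least element $1$, such that $A$ is false at a root element of $\mc M_1$.
\end{thm}
\begin{proof}
Consistency refers to $\PF(\Lambda)$.
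Let $P=\{B\mid\BP B\in\Sub(A)\}$, and for $S\subseteq P$ put
\[
\delta_S=\bigwedge_{B\in S}\BP B\land\bigwedge_{B\in P\setminus S}\neg\BP B.
\]
For $C\in\Sub(A)$, obtain $C^S$ from $C$ by replacing each outermost subformula $\BP B$ by $\top$ if $B\in S$, and by $\bot$ otherwise.
The first two schemes in (\ref{inter}) give $\vdash\delta_S\to\BF\delta_S$.
By induction on $C$, it follows that
\begin{equation}\label{elim}
\vdash\delta_S\to(C\leftrightarrow C^S).
\end{equation}

We choose finitely many pairs $(S,E)$ such that $\BP$ does not occur in $E$ and $\delta_S\land E$ is consistent.
Since $\neg A$ is consistent, (\ref{elim}) gives one such pair of the form $(S,\neg A^S)$.
We call it $1$.

Next, let $\delta_S$ be consistent and let $B\in P\setminus S$.
The formula
\[
X=\bigwedge_{C\in S}(\BP C\land\BF C)\land\BP B\land\neg B
\]
is consistent.
Otherwise $\bigwedge_{C\in S}(\BP C\land\BF C)\to(\BP B\to B)$ would be provable.
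Necessitation, the theorem $\BP C\to\BP\BP C\land\BP\BF C$, and L\"ob's axiom would then yield $\bigwedge_{C\in S}\BP C\to\BP B$, contradicting the consistency of $\delta_S$.
Take $S'$ such that $\delta_{S'}\land X$ is consistent.
Then $S\cup\{B\}\subseteq S'$, and by (\ref{elim}) we may choose the pair
\[
j(S,B)=\Bigl(S',\ \neg B^{S'}\land\bigwedge_{C\in S}\BF C^{S'}\Bigr).
\]

For each chosen pair $i=(S_i,E_i)$, the formula $E_i$ is $\Lambda$-consistent.
Proposition \ref{frames} gives a model $\mc M_i$ with $E_i$ true at a root element.
Let $i\prec j$ mean that $S_i\subsetneq S_j$ and that $C^{S_j}$ is true throughout $\mc M_j$ for all $C\in S_i$.
This is a strict partial order.

\begin{cl*}
For $C\in\Sub(A)$, the formulas $C$ and $C^{S_i}$ have the same truth value at every point of $\mc M_i$.
\end{cl*}
We use induction on $C$, and only the case $C=\BP B$ needs attention.
If $B\in S_i$ and $i\prec j$, then $B^{S_j}$ holds throughout $\mc M_j$, and hence so does $B$.
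If $B\notin S_i$, let $j=j(S_i,B)$.
Then $i\prec j$, and $B^{S_j}$, hence $B$, fails at a root element of $\mc M_j$.
This proves the claim.

So $A$ is false at a root element of $\mc M_1$.
Discarding the indices other than $1$ and those above it does not affect this.
\end{proof}

\section{New modal logics of forcing}\label{sec_new}

\subsection{Scales}

The following notion is a version of the labelings of \cite{HL08,HLL15}.

\begin{defn}
Let $D$ be a finite partial order with least element $0$.
A \emph{$D$-scale} is a family of sentences $\ell_d$ $(d\in D)$ such that $\ZFC$ proves:
\begin{enumerate}
\item exactly one of the $\ell_d$ holds;
\item $\ell_d\to\neg\FD\ell_e$, whenever $d\not\leq e$;
\item $\ell_d\to\FD(\ell_e\land\dial^m_j)$, whenever $d\leq e$ and $j<m$.
\end{enumerate}
The \emph{label} of a point $a=(d,j)$ of $D[m]$ is $\chi_a=\ell_d\land\dial^m_j$.
\end{defn}

Thus $\ZFC$ proves that exactly one label holds, and it proves
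\begin{equation}\label{labels}
\chi_a\to\FB\bigvee_{a\accf b}\chi_b,\qquad\text{and}\qquad\chi_a\to\FD\chi_b\ \text{ for }a\accf b.
\end{equation}
The goal of this section is the following theorem.

\begin{thm}\label{real}
Let $\Lambda$ be one of $\SF$, $\Lin_3$, $\Lin_2$ and $\Lin_1$, and let $D\in\mc D(\Lambda)$.
There is a $D$-scale with the following property.
Whenever $\Sigma$ is a set of arithmetical sentences and $\ZFC+\Sigma$ is consistent, there is a model $M$ of $\ZFC_\Lambda+\Sigma+\ell_0$.
For $\Lambda=\Lin_k$ we can moreover have $\Force(M)=\Lin_k$.
\end{thm}

Given such a $\Sigma$, we fix for the rest of the section a model $N$ of $\ZFC+\Sigma+\mathrm V=\CU$.
The scales will not depend on $\Sigma$ or $N$.

\begin{proof}[Proof of Theorem \ref{real} for $\SF$]
We use the stationary buttons of \cite{HL08}.
Let $D=\mc P(n)$, and let $S_0,\dots,S_n$ be the $\CU$-least partition of $\omega_1^{\CU}$ into sets stationary in $\CU$.
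For $i<n$, let $b_i$ say that $\Cnt$ holds or one of $S_i,S_n$ is nonstationary.
These sentences are persistent.
Let $\ell_d$ say that $b_i$ holds for exactly the $i\in d$.

If $\ell_d$ holds and $d\neq n$, then $\omega_1=\omega_1^{\CU}$, and $S_n$ and all $S_i$ with $i\notin d$ are stationary.
For $e\supseteq d$, shoot a club through the complement of $\bigcup_{i\in e}S_i$.
This preserves $\omega_1$ and the stationary subsets of that complement, so it forces $\ell_e$.
Countably closed forcing preserves each $\ell_e$.
By Lemma \ref{dial} we have a scale, and $N\vDash\ell_\emptyset$.
\end{proof}

For the other logics we need a way to compute $\Force(M)$.
For a complete theory $t$, let $t^{\FB}$ be the set of sentences in $t$ of the form $\FB\varphi$.
Let $W(M)$ be the set of complete consistent theories containing $\{\varphi\mid M\vDash\FB\varphi\}$.
Each of them contains $\ZFC$ and all persistent sentences true in $M$.

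\begin{lem}\label{layers}
Let $(\ell_d)_{d<k}$ be a $k$-scale, and let $M\vDash\ZFC+\ell_0$.
Suppose that $t^{\FB}=u^{\FB}$ whenever $t,u\in W(M)$ contain the same $\ell_d$.
Then $\Force(M)=\Lin_k$.
\end{lem}
\begin{proof}
Order $W(M)$ by $t\accf u$ iff $t^{\FB}\subseteq u^{\FB}$.
If $\FB\varphi\notin t$, then $\{\psi\mid\FB\psi\in t\}\cup\{\neg\varphi\}$ is consistent, and each of its completions is an element of $W(M)$ above $t$.
Hence $\FB\varphi\in t$ iff $\varphi\in u$ for all $u\succcurlyeq t$.
So, for any translation $g$, the valuation making $p$ true at $t$ iff $g(p)\in t$ makes $A$ true at $t$ iff $g(A)\in t$.

If $d\leq e$, then a theory containing $\ell_d$ lies below some theory containing $\ell_e$.
By hypothesis, it lies below all of them.
Thus $W(M)$ is a linear preorder with at most $k$ clusters.
The theory of $M$ belongs to $W(M)$, so $\Lin_k\subseteq\Force(M)$.

Conversely, let $A\notin\Lin_k$ be false at a root element $r$ of a model on $k[m]$.
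After permuting the root elements, we may assume that $M\vDash\chi_r$.
Put $g(p)=\bigvee_{a\Vdash p}\chi_a$.
By (\ref{labels}) and induction on $B$, $\ZFC$ proves $\chi_a\to g(B)$ if $a\Vdash B$, and $\chi_a\to\neg g(B)$ otherwise.
Hence $M\nvDash g(A)$.
\end{proof}

\subsection{Two layers}

\begin{lem}\label{max}
Let $M_0\vDash\ZFC+\neg\Cnt$.
There is a set $\Gamma$ of sentences of the form $\FB\varphi$ such that:
\begin{enumerate}
\item $M_0\vDash\FD(\neg\Cnt\land\bigwedge\Gamma')$ for each finite $\Gamma'\subseteq\Gamma$;
\item for complete consistent theories $t\supseteq\ZFC+\Gamma$, the set $t^{\FB}$ depends only on whether $\Cnt\in t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma$ be maximal among the sets of such sentences that satisfy (1).
We show that for every sentence $\varphi$:
\begin{itemize}
\item[(a)] $\Gamma$ contains $\FB\varphi$ or $\FB(\FB\varphi\to\Cnt)$;
\item[(b)] $\Gamma$ contains $\FB\neg\FB\varphi$ or $\FB(\Cnt\to\FB\varphi)$.
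\end{itemize}

For (a), suppose that $\FB\varphi\notin\Gamma$.
Then $M_0\vDash\FB(\bigwedge\Gamma'\land\FB\varphi\to\Cnt)$ for some finite $\Gamma'\subseteq\Gamma$.
Since $\bigwedge\Gamma'$ is persistent, every forcing extension of $M_0$ satisfying it also satisfies $\FB(\FB\varphi\to\Cnt)$.
So this sentence can be added to $\Gamma$ without violating (1), and it belongs to $\Gamma$.

For (b), if $M_0\vDash\FB\neg\FB\varphi$, then this sentence belongs to $\Gamma$ by maximality.
Otherwise, fix a poset $\RR\in M_0$ that forces $\FB\varphi$, and let $X=\mc P(\RR)^{M_0}$.
Given a finite $\Gamma'\subseteq\Gamma$, pass to an extension satisfying $\neg\Cnt\land\bigwedge\Gamma'$.
Then force with the countably closed collapse $\mathrm{Coll}(\omega_1,X)$.
The resulting model $M_1$ still satisfies $\neg\Cnt\land\bigwedge\Gamma'$, and in it $|X|\leq\omega_1^{\CU}$.

Let $M_2$ be any forcing extension of $M_1$ satisfying $\Cnt$.
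In $M_2$ the set $X$ is countable, so $M_2$ contains an $M_0$-generic filter $F\subseteq\RR$.
Now $M_0[F]\vDash\FB\varphi$, and $M_2$ is a forcing extension of $M_0[F]$ by the intermediate model theorem.
Hence $M_2\vDash\FB\varphi$.
This shows that $M_1\vDash\FB(\Cnt\to\FB\varphi)$.
As $\Gamma'$ was arbitrary, this sentence belongs to $\Gamma$.

Now let $t\supseteq\ZFC+\Gamma$ be complete and consistent.
If $\Cnt\notin t$, then (a) gives $t^{\FB}=\Gamma$.
If $\Cnt\in t$, then (b) gives $\FB\varphi\in t$ iff $\FB(\Cnt\to\FB\varphi)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real} for $\Lin_2$ and $\Lin_1$]
Countably closed forcing preserves $\omega_1$, so $(\neg\Cnt,\Cnt)$ is a $2$-scale by Lemma \ref{dial}.
Apply Lemma \ref{max} to $N$.
By compactness, $\ZFC+\Sigma+\Gamma+\neg\Cnt$ has a model $M$.
Every member of $W(M)$ contains $\Gamma$, so Lemma \ref{layers} gives $\Force(M)=\Lin_2$.
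For $\Lin_1$, apply Lemma \ref{layers} to the $1$-scale $(\top)$ and a forcing extension of $M$ satisfying $\Cnt$.
The consistency of the maximality principle, which this last step recovers, is proved in \cite{Ham03}.
\end{proof}

\subsection{Three layers}

The definitions in this paragraph are made in $\CU$.
A \emph{site} is a cardinal $\gamma=\mu^{+3}$, where $\mu$ is an uncountable limit cardinal.
A \emph{stem} at $\gamma$ is a closed bounded subset of $\gamma$.
The poset $\QQ_\gamma$ consists of the pairs $(s,C)$, where $s$ is a stem and $C$ is club in $\gamma$.
We put $(s',C')\leq(s,C)$ iff $s'$ end-extends $s$, $C'\subseteq C$, and $s'\setminus s\subseteq C$.
This poset has size $\gamma^+$, and it is closed under descending sequences of length less than $\gamma$.
There are $\gamma$ many stems, and finitely many conditions with the same stem have a common extension with that stem.

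In an arbitrary model of $\ZFC$, a site $\gamma$ is \emph{filled} if there is an $\CU$-generic filter on $\QQ_\gamma$.
Otherwise it is a \emph{hole}.
Let $\Hole$ be the sentence ``there is a hole''.
Its negation is persistent.

Suppose that $K\subseteq\QQ_\gamma$ is $\CU$-generic, and let $c$ be the union of its stems.
Then $c$ is unbounded in $\gamma$, and $c\setminus C$ is bounded for every club $C\in\CU$.
Moreover, $c$ determines $K$.
Indeed, $(s,C)\in K$ iff $s$ is an initial segment of $c$ and $c\setminus s\subseteq C$, since such a condition is compatible with every member of $K$.
If $\operatorname{cf}(\gamma)=\omega$, then $c$ is the union of countably many stems, all of which are in $\CU$.
Consequently,
\begin{equation}\label{closed}
\text{countably closed forcing cannot fill a hole of countable cofinality.}
\end{equation}

The next lemma keeps a site unfilled, while making it fillable by c.c.c.\ forcing in every further extension.
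The forcing and the game argument in its proof are of the Namba type treated in \cite[Chapter XI]{She98}.
The last step is akin to the result of Magidor and Shelah, presented there, that distinguishes two versions of Namba forcing.

\begin{lem}\label{namba}
Let $\gamma$ be a site that is a regular cardinal above $\omega_1$.
Suppose that every club subset of $\gamma$ contains a club from $\CU$, and that every subset of $\CU$ of size less than $\gamma$ is contained in a set in $\CU$ of $\CU$-cardinality less than $\gamma$.
Then there is an $\omega_1$-preserving forcing extension in which:
\begin{enumerate}
\item there is a countable set $Z$ of stems, containing $\emptyset$, such that for every dense open $O\subseteq\QQ_\gamma$ in $\CU$, each condition with stem in $Z$ has an extension in $O$ with stem in $Z$;
\item $\operatorname{cf}(\gamma)=\omega$;
\item $\gamma$ is a hole.
\end{enumerate}
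\end{lem}
\begin{proof}
Let $\mc A$ be the set, as computed in $\CU$, of partial functions from stems to stems with domain of size less than $\gamma$.
It has size $\gamma$.
For $q=(s,C)\in\QQ_\gamma$ and a dense open set $O\in\CU$, let $Y(q,O)$ be the set of $f\in\mc A$ such that $s\in\operatorname{dom}f$ and $f(s)$ is the stem of some extension of $q$ in $O$.

Any family of fewer than $\gamma$ sets $Y(q,O)$ has nonempty intersection.
To see this, we may assume by the covering hypothesis that the family of pairs $(q,O)$ is in $\CU$ and has size less than $\gamma$ there.
Let $C^*$ be the intersection of the clubs that occur, and let $O^*$ be the intersection of the dense open sets that occur.
Then $C^*$ is club and $O^*$ is dense open.
Working in $\CU$, for each stem $s$ that occurs let $f(s)$ be the stem of an extension of $(s,C^*)$ in $O^*$.
This $f$ lies in the intersection.

Call a subset of $\mc A$ \emph{small} if it is disjoint from such an intersection, and \emph{large} otherwise.
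The small sets form a proper $\gamma$-complete ideal containing all singletons, and every large set meets every $Y(q,O)$.
We force with the nonempty trees $\tau\subseteq\mc A^{<\omega}$ in which every node has an extension with a large set of immediate successors, ordered by inclusion.
For $v\in\tau$, we write $\tau{\restriction}v$ for the tree of nodes of $\tau$ comparable with $v$.

Let $(f_n)_{n<\omega}$ be the generic branch.
By density, each $Y(q,O)$ contains some $f_n$.
Hence the closure $Z$ of $\{\emptyset\}$ under the functions $f_n$ satisfies (1).
By (1), the suprema of the stems in $Z$ are unbounded in $\gamma$, which gives (2).

\medskip\noindent\emph{Fusion.}
Let $\tau$ be a condition, and let $E_u$ $(u\in\mc A^{<\omega})$ be open sets dense below $\tau$.
By recursion we choose a tree $U\subseteq\mc A^{<\omega}$ and, for $u\in U$, a condition $\tau_u\in E_u$ and a node $v_u\in\tau_u$ such that:
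\begin{itemize}
\item $\tau_u=\tau_u{\restriction}v_u$, and $v_u$ has a large set of immediate successors in $\tau_u$;
\item $u^\frown a\in U$ iff $v_u{}^\frown a\in\tau_u$;
\item $\tau_\emptyset\subseteq\tau$, and $\tau_{u^\frown a}\subseteq\tau_u{\restriction}(v_u{}^\frown a)$.
\end{itemize}
Let $U'\subseteq U$ be a nonempty subtree in which every node has a large set of immediate successors.
The initial segments of the nodes $v_u$ with $u\in U'$ form a condition $\tau[U']\subseteq\tau$.
Its branching nodes are exactly these $v_u$, and $\tau[U']{\restriction}v_u\subseteq\tau_u$.
Any stronger condition has a node above $n+1$ branching nodes, and so has a node extending $v_u$ for some $u\in U'$ of length $n$.
Therefore, for each $n$,
\begin{equation}\label{predense}
\{\tau_u\mid u\in U',\ |u|=n\}\ \text{is predense below}\ \tau[U'].
\end{equation}

\medskip\noindent\emph{Preservation of $\omega_1$.}
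Suppose that $\tau$ forces $\dot x$ to be a function from $\omega$ to the ground model's $\omega_1$.
Perform the fusion so that $\tau_u$ decides $\dot x(|u|)$, with value $\alpha_u$.
For $\alpha<\omega_1$, consider the following game, which starts at the empty node of $U$.
At a node $u$, player I plays a small set, and player II moves to a node $u^\frown a\in U$ with $a$ outside that set.
Player II wins if $\alpha_u<\alpha$ at every node visited.
The game is closed for II, so it is determined.

Suppose that I has a winning strategy for every $\alpha<\omega_1$.
A union of $\omega_1$ small sets is small, so II can play against all these strategies at once.
The values $\alpha_u$ along the resulting branch are bounded by some $\alpha<\omega_1$, which defeats the strategy for $\alpha$.
Hence II wins the game for some $\alpha$.
Let $U'$ consist of the nodes all of whose initial segments are winning positions for II in that game.
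Each node of $U'$ has a large set of immediate successors in $U'$, since otherwise I could play that set.
By (\ref{predense}), $\tau[U']$ forces that $\dot x$ is bounded by $\alpha$.

\medskip\noindent\emph{The site is a hole.}
Suppose that $\tau$ forces $\gamma$ to be filled.
By (2), a cofinal subset of the generic club gives a name $(\dot\xi_n)_{n<\omega}$ for an increasing cofinal sequence in $\gamma$ such that $\tau$ forces: for every club $C\in\CU$, all but finitely many $\dot\xi_n$ lie in $C$.
Fix an injection $e:\mc A^{<\omega}\to\gamma$.
Perform the fusion so that $\tau_u$ decides $\dot\xi_n$ for some $n\geq|u|$, with a value $\xi_u>e(u)$.

The set $B=\{\xi_u\mid u\in U\}$ carries an injective regressive function: send $\xi$ to $e(u)$ for one $u$ with $\xi_u=\xi$.
By Fodor's lemma, $B$ is nonstationary, so some club $C\in\CU$ is disjoint from $B$.
But by (\ref{predense}), $\tau[U]$ forces $\dot\xi_n\in B$ for infinitely many $n$.
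This is a contradiction.
\end{proof}

Let $\rho$ be the persistent sentence
\[
\FB\Bigl(\Hole\to\neg\Cnt\land\FD(\neg\Cnt\land\neg\Hole)\land\text{``every countably closed poset forces $\Hole$''}\Bigr),
\]
and put
\[
\ell_0=\FD(\rho\land\Hole),\qquad\ell_1=\neg\ell_0\land\neg\Cnt,\qquad\ell_2=\Cnt.
\]

\begin{lem}\label{3scale}
The family $(\ell_0,\ell_1,\ell_2)$ is a $3$-scale.
\end{lem}
\begin{proof}
The sentence $\ell_0$ implies $\FD\neg\Cnt$ and hence $\neg\Cnt$, so exactly one $\ell_d$ holds.
Both $\neg\ell_0$ and $\Cnt$ are persistent, which gives the second condition.

If $\ell_0$ holds, we can force $\rho\land\Hole$.
From there, countably closed forcing preserves $\rho\land\Hole$, and hence $\ell_0$.
From there we can also force $\neg\Cnt\land\neg\Hole$, which implies $\ell_1$.
Countably closed forcing preserves $\ell_1$ and $\ell_2$, and $\ell_2$ is always forceable.
The third condition now follows from Lemma \ref{dial}.
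\end{proof}

In $N$, let $\PP$ be the Easton-support class product of the posets $\QQ_\gamma$ over all sites.
For a site $\gamma=\mu^{+3}$ it factors as $\PP_{<\gamma}\times\QQ_\gamma\times\PP_{>\gamma}$.
Here $|\PP_{<\gamma}|\leq\mu^+$, and $\PP_{>\gamma}$ is closed under descending sequences of length $\gamma^+$.
By the standard theory of Easton products \cite[Chapter 15]{Jec03}, $\PP$ and its tails preserve $\ZFC$ and satisfy the forcing theorem and the product lemma.
Fix a $\PP$-generic class $G$ over $N$.
In $N[G]$ all sites are filled, and $\Cnt$ fails because $\PP$ is countably closed.

\begin{lem}\label{omit}
Let $\psi$ be a persistent sentence such that $N[G]\vDash\FD(\neg\Cnt\land\psi)$.
Then $\ZFC+\Sigma+\Hole+\rho+\FB(\neg\Hole\to\psi)$ has a model.
\end{lem}
\begin{proof}
Let $\RR\in N[G]$ be a poset on an ordinal that forces $\neg\Cnt\land\psi$.
Choose a name $\dot\RR$ for it and a condition $p\in G$ forcing that $\dot\RR$ forces $\psi$.
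Take a site $\gamma=\mu^{+3}$ so large that $p\in\PP_{<\gamma}$, that $\dot\RR$ is a $\PP_{<\gamma}$-name, and that the domain of $\RR$ is an ordinal below $\mu$.
Let $F\subseteq\RR$ be generic over $N[G]$, and put
\[
V_0=N[G_{>\gamma}][G_{<\gamma}][F].
\]
Thus $V_0$ is formed without the coordinate $\gamma$ of $G$.
It satisfies $\neg\Cnt$ because $V_0\subseteq N[G][F]$, and in it all sites other than $\gamma$ are filled.
The filter $G_{<\gamma}*F$ is generic over $N[G_{>\gamma}]$ for a poset of size at most $\mu^+$.

\begin{cl*}
If $V'$ is a forcing extension of $V_0$ in which $\gamma$ is filled, then $V'\vDash\psi$.
\end{cl*}
To prove the claim, let $K\in V'$ be $N$-generic for $\QQ_\gamma$.
Since $\PP_{>\gamma}$ adds no subsets of $\QQ_\gamma$, the filter $K$ is generic over $N[G_{>\gamma}]$.
In that model $\QQ_\gamma$ retains its closure, so it adds no subsets of $\mu^+$.
Hence $G_{<\gamma}*F$ is generic over $N[G_{>\gamma}][K]$.
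It follows that $G'=G_{<\gamma}\times K\times G_{>\gamma}$ is $\PP$-generic over $N$, and that $F$ is $\RR$-generic over $N[G']$.
Also $p\in G'$, and $G'$ interprets $\dot\RR$ as $\RR$.
Therefore $V_0[K]=N[G'][F]$ satisfies $\psi$.
By the intermediate model theorem, $V'$ is a forcing extension of $V_0[K]$.
As $\psi$ is persistent, the claim follows.

\medskip
The model $N[G_{>\gamma}]$ has no new $\gamma$-sequences of elements of $N$, and $V_0$ is an extension of it by forcing of size less than $\gamma$.
So the hypotheses of Lemma \ref{namba} hold in $V_0$.
Apply that lemma, and then force with $\mathrm{Coll}(\omega_1,\mc P(\QQ_\gamma)^{\CU})$.
Call the resulting model $V_1$.
It satisfies $\Sigma$ and $\neg\Cnt$, and $\gamma$ is a hole in it by (\ref{closed}).
By the claim, $V_1\vDash\FB(\neg\Hole\to\psi)$.

It remains to check $\rho$.
Let $V'$ be a forcing extension of $V_1$ satisfying $\Hole$, so that $\gamma$ is its only hole.
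\begin{itemize}
\item $\Cnt$ fails in $V'$. Otherwise $\mc P(\QQ_\gamma)^{\CU}$ would be countable there, and $\gamma$ would be filled.
\item Countably closed forcing over $V'$ preserves $\Hole$, by (\ref{closed}).
\item The conditions of $\QQ_\gamma$ with stem in $Z$ form a $\sigma$-centered poset in $V'$. By Lemma \ref{namba}(1), a generic filter for this poset generates an $\CU$-generic filter on $\QQ_\gamma$. So this poset forces $\neg\Cnt\land\neg\Hole$.
\end{itemize}
Hence $V_1\vDash\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real} for $\Lin_3$]
Apply Lemma \ref{max} to $N[G]$ to obtain $\Gamma$.
By Lemma \ref{omit} and compactness, the theory
\[
\Theta=\ZFC+\Sigma+\Hole+\rho+\{\FB(\neg\Hole\to\psi)\mid\psi\in\Gamma\}
\]
is consistent.
Let $\Delta$ be a maximal set of sentences of the form $\FB\varphi$ that is consistent with $\Theta$, and let $M\vDash\Theta+\Delta$.
Then $M\vDash\ell_0$.

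Let $t\in W(M)$.
It contains $\Delta$ and all axioms of $\Theta$ except possibly $\Hole$.
In particular $\rho\in t$, and so $\ell_0\in t$ iff $\Hole\in t$.
If $\Hole\in t$, then $t\supseteq\Theta+\Delta$, and the maximality of $\Delta$ gives $t^{\FB}=\Delta$.
If $\Hole\notin t$, then $\Gamma\subseteq t$, and $t^{\FB}$ depends only on whether $\Cnt\in t$.
Thus $t^{\FB}$ depends only on which $\ell_d$ belongs to $t$.
Lemmas \ref{layers} and \ref{3scale} give $\Force(M)=\Lin_3$.
\end{proof}

Recall from \cite{HL08} that a \emph{button} is a sentence $\varphi$ satisfying $\FD\FB\varphi$, and that it is \emph{pushed} when $\FB\varphi$ holds.
Of two independent buttons, each can be pushed without pushing the other.

\begin{cor}
If $\ZFC$ is consistent, then $\Lin_2$ and $\Lin_3$ are modal logics of forcing of models of $\ZFC$.
These models have an unpushed button and no two independent buttons.
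\end{cor}
\begin{proof}
Take $\Sigma=\emptyset$ in Theorem \ref{real}.
The button $\Cnt$ is unpushed in the models constructed above.
Two independent buttons would give two incomparable elements of the linear preorder $W(M)$.
\end{proof}

\section{The main theorem}\label{sec_mt}

We first isolate what is needed from the theory.

\begin{thm}\label{transfer}
Let $T\supseteq\ZFC_\Lambda$ be r.e.\ and closed under forcing.
Suppose that each $D\in\mc D(\Lambda)$ has a $D$-scale such that, for every arithmetical sentence $\varphi$, the implication
\begin{equation}\label{cons}
\Con_T(\varphi)\to\Con_T(\varphi\land\ell_0)
\end{equation}
is true and provable in $T$.
Then $\PFL(T)=\PF_h(\Lambda)$, where $h=\hgt(T)$.
\end{thm}
\begin{proof}
One inclusion is Proposition \ref{sound}.
For the other, note first that $\ZFC$ proves $\varphi\land\ell_0\to\FD(\varphi\land\chi_a)$ for every arithmetical $\varphi$ and every label $\chi_a$.
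By (\ref{cons}) and closure under forcing, the implication
\begin{equation}\label{cons2}
\Con_T(\varphi)\to\Con_T(\varphi\land\chi_a)
\end{equation}
is true and provable in $T$.

Suppose that $\PF_h(\Lambda)\nvdash A$.
Apply Theorem \ref{ffp} to $A$ if $h=\omega$, and to $\BP^h\bot\to A$ if $h$ is finite.
We obtain a layered $\Lambda$-model, with index set $I$ and least index $1$, in which $A$ is false at a root element $r$ of $\mc M_1$.
Let $n(i)$ be the greatest number of steps in a $\prec$-chain starting at $i$.
Then $n(1)<h$, since for finite $h$ the formula $\BP^h\bot$ is true at $r$.

Add a new least element $0$ to $I$, and take the sentences $\lambda_i$ of Theorem \ref{SS}.
For $i\in I$, let $\chi^i_a$ $(a\in\mc M_i)$ be the labels given by the relevant scale.
As in \cite{KT23}, define
\[
g(p)=\bigvee\{\lambda_i\land\chi^i_a\mid i\in I,\ a\in\mc M_i,\ a\Vdash p\}.
\]

\begin{cl*}
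Let $i\in I$ and $a\in\mc M_i$.
Then $T$ proves $\lambda_i\land\chi^i_a\to g_T(B)$ if $a\Vdash B$, and $\lambda_i\land\chi^i_a\to\neg g_T(B)$ otherwise.
\end{cl*}
We use induction on $B$.
The sentences $\lambda_i\land\chi^i_a$ are provably pairwise exclusive, which settles the case of variables.
The connectives are immediate.
\begin{itemize}
\item Let $a\Vdash\BF C$.
Then $T\vdash\lambda_i\land\bigvee_{a\accf b}\chi^i_b\to g_T(C)$.
Apply $\FB$, and use (\ref{labels}) and the persistence of $\lambda_i$.
\item Let $a\nVdash\BF C$, and take $b\succcurlyeq a$ with $b\nVdash C$.
Then $T\vdash\FD(\lambda_i\land\chi^i_b)\to\neg g_T(\BF C)$.
The antecedent follows from $\lambda_i\land\chi^i_a$ by (\ref{labels}) and persistence.
\item Let $a\Vdash\BP C$.
For each $j\succ i$, the formula $C$ holds throughout $\mc M_j$, and provably one of the $\chi^j_b$ holds.
So $T\vdash\bigvee_{i\prec j}\lambda_j\to g_T(C)$.
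Theorem \ref{SS}(3) gives $T\vdash\lambda_i\to g_T(\BP C)$.
\item Let $a\nVdash\BP C$, and take $j\succ i$ and $b\in\mc M_j$ with $b\nVdash C$.
Then $T\vdash\Con_T(\lambda_j\land\chi^j_b)\to\neg g_T(\BP C)$.
The antecedent follows from $\lambda_i$ by Theorem \ref{SS}(2) and (\ref{cons2}).
\end{itemize}
This proves the claim.

We now show that $\lambda_0$ is true; this is where the height replaces soundness.
By Theorem \ref{SS}(3) and induction on $n(j)$, we have $T\vdash\lambda_j\to\Prv_T^{n(j)+1}(\bot)$ for $j\in I$.
Suppose that $\lambda_i$ is true for some $i\in I$.
Then $T\vdash\bigvee_{i\prec j}\lambda_j$, again by Theorem \ref{SS}(3).
Each such $j$ has $n(j)+1\leq n(1)$.
So $T\vdash\Prv_T^{n(1)}(\bot)$, contradicting $n(1)<h$.

Hence $\lambda_0$ is true.
By Theorem \ref{SS}(2) and (\ref{cons2}), the theory $T+\lambda_1+\chi^1_r$ is consistent.
By the claim it proves $\neg g_T(A)$, so $T\nvdash g_T(A)$.
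\end{proof}

\begin{thm}[Main Theorem]\label{MT}
Let $\Lambda$ be one of $\SF$, $\Lin_3$, $\Lin_2$ and $\Lin_1$, and let $\Sigma$ be an r.e.\ set of arithmetical sentences.
Put $T_0=\ZFC+\Sigma$, $T=\ZFC_\Lambda+\Sigma$, and $h=\hgt(T_0)$.
Then $T$ and $T_0$ have the same arithmetical theorems, and $\PFL(T)=\PF_h(\Lambda)$.
\end{thm}
\begin{proof}
Theorem \ref{real} is a theorem of $\ZFC$ about arbitrary sets of arithmetical sentences.
Applying it to $\Sigma\cup\{\varphi\}$, we see that for arithmetical $\varphi$ the implication
\[
\Con_{T_0}(\varphi)\to\Con_T(\varphi\land\ell_0)
\]
is true and provable in $\ZFC$.
This gives (\ref{cons}).
It also shows that $\Prv_T(\varphi)\leftrightarrow\Prv_{T_0}(\varphi)$ is true and provable in $\ZFC$ for arithmetical $\varphi$, which includes the conservation statement.
By induction on $n$, it follows that $\ZFC\vdash\Prv_T^n(\bot)\leftrightarrow\Prv_{T_0}^n(\bot)$.
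Hence $\hgt(T)=h$, and Theorem \ref{transfer} applies.
\end{proof}

\begin{cor}\label{iff}
For an r.e.\ set $\Sigma$ of arithmetical sentences, $\PFL(\ZFC+\Sigma)=\PF$ if and only if $\ZFC+\Sigma$ has infinite height.
\end{cor}
\begin{proof}
This follows from Theorem \ref{MT}, since $\PF\nvdash\BP^h\bot$ for finite $h$.
Indeed, reading $\BF B$ as $B$ turns the theorems of $\PF$ into theorems of $\GL$.
\end{proof}

The condition in Corollary \ref{iff} is strictly weaker than $\Sigma_1$-soundness, as a standard example shows.
Suppose that $\hgt(\ZFC)=\omega$, and let $T=\ZFC+\sigma$ for an arithmetical $\Sigma_1$ sentence $\sigma$.
Since $T\vdash\Prv_{\ZFC}(\sigma)$, induction gives $T\vdash\Prv_T^n(\bot)\leftrightarrow\Prv_{\ZFC}^n(\bot)$.
Let $\sigma$ assert the inconsistency of the consistent theory $\ZFC+\{\neg\Prv_{\ZFC}^n(\bot)\mid n<\omega\}$.
Then $T$ is not $\Sigma_1$-sound, but it has infinite height by the second incompleteness theorem.
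Taking $\sigma=\Prv_{\ZFC}^h(\bot)$ instead gives height exactly $h$, by L\"ob's theorem.
So every finite $h\geq1$ also occurs in Theorem \ref{MT}.

\section{Remaining problems}\label{sec_prob}

The most complete result would determine $\PFL(T)$ for every r.e.\ theory $T$ closed under forcing.
We have not achieved this, and it would require knowing more about which modal logics of forcing occur.
Theorem \ref{transfer} holds for all $\Lin_k$, so for these logics only the set-theoretic construction is missing.

\begin{prob}
Is $\Lin_k$ the modal logic of forcing of a model of $\ZFC$ for every $k\geq4$?
Can a model have two independent buttons but not three?
\end{prob}

Our construction does not iterate as it stands.
To add a fourth layer in the same way, one would have to show that the forcing which fills a new hole leaves the old hole unfilled in every relevant extension.
Finally, the models of Section \ref{sec_new} come from the compactness theorem, which leaves the following question open.

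\begin{prob}
Is it consistent, relative to large cardinals, that some transitive model of $\ZFC$ has modal logic of forcing $\Lin_2$ or $\Lin_3$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Boo93}
G.~Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.

\bibitem{GL25}
T.~Gappo and A.~Lietz, Separating maximality principles, arXiv:2508.16506, 2025.

\bibitem{Hal26}
M.~A.~Ha{\l}apacz, On some logics intermediate between S4.2 and S4.3 defined by the notion of independence, arXiv:2610.40800, 2026.

\bibitem{Ham03}
J.~D.~Hamkins, A simple maximality principle, \emph{Journal of Symbolic Logic} 68 (2003), 527--550.

\bibitem{HLL15}
J.~D.~Hamkins, G.~Leibman and B.~L\"owe, Structural connections between a forcing class and its modal logic, arXiv:1207.5841, 2012.

\bibitem{HL08}
J.~D.~Hamkins and B.~L\"owe, The modal logic of forcing, \emph{Transactions of the American Mathematical Society} 360 (2008), 1793--1817.

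\bibitem{HL13}
J.~D.~Hamkins and B.~L\"owe, Moving up and down in the generic multiverse, arXiv:1208.5061, 2012.

\bibitem{Jec03}
T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KT23}
T.~Kurahashi and R.~Takase, The modal logic of provability and forcing, arXiv:2311.00581, 2023.

\bibitem{Rei07}
J.~Reitz, The Ground Axiom, \emph{Journal of Symbolic Logic} 72 (2007), 1299--1317.

\bibitem{She98}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sol76}
R.~M.~Solovay, Provability interpretations of modal logic, \emph{Israel Journal of Mathematics} 25 (1976), 287--304.

\bibitem{Vis84}
A.~Visser, The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic, \emph{Journal of Philosophical Logic} 13 (1984), 97--113.

\bibitem{Yaa}
U.~Ya'ar, The modal logic of $\sigma$-centered forcing and related forcing classes, arXiv:1701.05036, 2017.

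\end{thebibliography}

\end{document}
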